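\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\Err{\mathcal{E}}
\def\dx{\Delta x}
\def\Id{\mathrm{Id}}
\def\pol{\mathbf{pol}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf A short proof of the convergence rate of the hybrid tree/finite-difference scheme for the Heston and Bates models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Briani, Caramellino and Terenzi on the convergence rate of the hybrid scheme for the Heston and Bates models, which holds without the Feller condition. Conditioning on the volatility path splits the error into a deterministic finite-difference error and the weak error of the tree for the CIR process and its time integral. The smoothness needed for the second part follows from the additivity of the CIR process. No regularity theory for the pricing equation is used.
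\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the hybrid scheme of \cite{bcz,bctz} for the stochastic volatility models of Heston \cite{heston} and Bates \cite{bates}. The scheme approximates the volatility by a binomial tree and, at each node, makes one finite-difference step in the direction of the log-price. Briani, Caramellino and Terenzi \cite[Theorem 5.1]{BCT} proved that, for smooth payoffs and in every parameter regime, the error is $O(h+\dx^2)$ in $l_2$ for centered differences and $O(h+\dx)$ in $l_\infty$ for upwind differences. This is the theorem to which all the parts of their paper lead, and it is the one we prove here (Theorem \ref{main}).

The proof in \cite{BCT} expands the price function in all its variables along one step of the scheme. It therefore requires that this function be smooth up to the degenerate boundary. Smoothness is obtained there from the theory of parabolic integro-differential equations, a regularization of the square root, a stability theorem for stochastic differential equations and an induction over auxiliary Heston models. The same analysis is presented in \cite{terenzi}. The later works \cite{AL,lombardo,MN} build on this regularity result, and \cite{lombardo} also obtains convergence of the scheme for continuous payoffs. We know of no other proof of the rate.

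Our argument never differentiates the price function. Given the volatility path, the log-price has independent increments, and its terminal law depends on the path only through the integrated variance. This observation goes back to Hull and White \cite{HW} and Romano and Touzi \cite{RT}. We apply it to the scheme as well as to the model, and the two sources of error separate.

In the first part (Section \ref{sect-tree}) we show that the tree is of weak order one for the CIR process together with its integral. The telescoping sum is that of Talay and Tubaro \cite{TT}. The local moments of the tree are read off a quadratic identity, and the derivative bounds come from the additivity property of Shiga and Watanabe \cite{SW}. Using additivity for this purpose is not new. Gabrielli \cite{gab} exploits it for affine processes and $C^\infty$ data, by viewing the initial state as the time of a L\'evy process. Mackevi\v{c}ius and Mongirdait\.e \cite{MM} use it for the CIR process when $\sigma^2\le4\kappa\theta$, as an alternative to Alfonsi's proof through the transition density \cite{alfonsi}. We need a version with four derivatives, and we prove it directly by taking finite differences.

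In the second part (Section \ref{sect-hybrid}) we fix a path of the tree. What remains is a finite-difference problem whose coefficients do not depend on the space variable, so the classical argument of Lax and Richtmyer \cite{Lax} applies and involves only derivatives of the payoff. The two parts are combined in Section \ref{sect-bates}. Apart from standard stochastic calculus and the well-posedness of the CIR equation, everything is proved below. For completeness, Section \ref{sect-general} also recovers the estimates of \cite{BCT} for general coefficients, in which smoothness of the price function is a hypothesis. That section is not needed for Theorem \ref{main}.

\section{Notation}\label{sect-notation}

$\bullet$ We fix $T>0$ and set $\R_+=[0,\infty)$. The time step is $h=T/N$ and the space step is $\dx\in(0,1)$. Constants denoted by $C$, or implied by $O(\cdot)$, do not depend on $h$, $\dx$, the time index or the state variables.

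\smallskip

$\bullet$ For $z=(i,y)\in\R_+^2$ we write $|z|=i+y$. For $a\in\N$ and $F\in C^4(\R_+^2)$ we set
$$
[F]_a=\max_{|l|\le4}\ \sup_{z\in\R_+^2}\ (1+|z|)^{-a}|\partial^lF(z)|.
$$

$\bullet$ Throughout, $p\in\{2,\infty\}$. The grid is $\X=X_0+\dx\,\Z$, with the norms $|\varphi|_2=(\sum_{x\in\X}\varphi(x)^2\dx)^{1/2}$ and $|\varphi|_\infty=\sup_{\X}|\varphi|$. Operator norms on $l_p(\X)$ are also denoted by $|\cdot|_p$. For continuous $\varphi:\R\to\R$ we take the supremum over all shifts of the grid, and for $\varphi\in C^4(\R)$ we add the derivatives:
$$
\|\varphi\|=\sup_{s\in\R}|\varphi(\cdot+s)|_p,\qquad \|\varphi\|_{(4)}=\sum_{m=0}^4\|\partial_x^m\varphi\|.
$$
If $\|\varphi\|<\infty$ then $\varphi$ is bounded. The norm $\|\cdot\|$ is translation invariant, so for every finite signed measure $\mathfrak m$,
\begin{equation}\label{mink}
\Big\|\int\varphi(\cdot+s)\,\mathfrak m(ds)\Big\|\le|\mathfrak m|(\R)\,\|\varphi\|.
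\end{equation}
For $p=\infty$ it is the uniform norm. For $p=2$ and $\varphi\in C^1(\R)$,
\begin{equation}\label{sample}
\|\varphi\|\le|\varphi|_{L^2(\R)}+|\varphi'|_{L^2(\R)}.
\end{equation}
Indeed, on the cell $K=[x,x+\dx]$ one has $|\varphi(x)|\le|\varphi(s)|+\int_K|\varphi'|$ for all $s\in K$. Hence $\sqrt{\dx}\,|\varphi(x)|\le|\varphi|_{L^2(K)}+\dx\,|\varphi'|_{L^2(K)}$, and we take the $l_2$ sum over the cells.

\smallskip

$\bullet$ As in \cite{BCT}, $C^{p,q}_\pol(\R,\R_+)$ consists of the functions $g\in C^q(\R\times\R_+)$ whose derivatives of order at most $q$ have polynomial growth and have $L^p(\R,dx)$-norms bounded by a polynomial in $y$.

\section{First order weak convergence of the tree for the integrated CIR process}\label{sect-tree}
Let $\kappa,\theta,\sigma>0$ and $\mu_Y(y)=\kappa(\theta-y)$. We consider the process $Z=(I,Y)$ given by
\begin{equation}\label{cir}
dI_t=Y_t\,dt,\qquad dY_t=\mu_Y(Y_t)\,dt+\sigma\sqrt{Y_t}\,dW_t,\qquad I_0=0,\quad Y_0>0.
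\end{equation}
We write $Z^z$ for the solution started at $z\in\R_+^2$, and $P_tF(z)=\E F(Z^z_t)$. We use the following standard facts, which also hold for $\theta=0$ (see e.g. \cite[Chapters IX and XI]{RY}). The equation has a unique strong solution, which stays in $\R_+^2$ and is unique in law. Since the coefficients grow at most linearly, $\E(1+|Z^z_t|)^k\le C_k(1+|z|)^k$ for $t\le T$ and $k\in\N$. The generator is
$$
\A=y\,\partial_i+\mu_Y(y)\,\partial_y+\tfrac12\sigma^2y\,\partial_y^2 .
$$

The tree is the one of \cite{acz}, built with the multiple jumps of \cite{nr}. Set $\eta=\sigma\sqrt h/2$. The nodes are
$$
y^n_k=\big(\sqrt{Y_0}+(2k-n)\eta\big)_+^2,\qquad 0\le k\le n\le N.
$$
Given a node $y=y^n_k$, put $m=y+\mu_Y(y)h$ and
\begin{equation}\label{jumps}
\begin{aligned}
k_u&=\min\{j:\ k+1\le j\le n+1,\ y^{n+1}_j\ge m\},\\
k_d&=\max\{j:\ 0\le j\le k,\ y^{n+1}_j\le m\},
\end{aligned}
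\end{equation}
with $k_u=n+1$, respectively $k_d=0$, if the set is empty. The chain $(\hat Y_n)$ starts at $Y_0$. From $y$ it moves to $y_u=y^{n+1}_{k_u}$ with probability $0\vee\frac{m-y_d}{y_u-y_d}\wedge1$, and to $y_d=y^{n+1}_{k_d}$ otherwise. We set
$$
\hat Z_n=\Big(h\sum_{j<n}\hat Y_j,\ \hat Y_n\Big),
$$
and $\E_n$ denotes the conditional expectation given the path of the chain up to time $n$.

\begin{theorem}\label{weak}
For every $a\in\N$ there exist $\bar h,C>0$ such that, for $h<\bar h$ and $F\in C^4(\R_+^2)$,
$$
|\E F(\hat Z_N)-\E F(Z_T)|\le CTh\,[F]_a .
$$
\end{theorem}

The proof needs one lemma on the tree and one on the semigroup.

\begin{lemma}\label{lem-tree}
For $h$ small enough, with $y=\hat Y_n$ and $\delta=\hat Y_{n+1}-y$, one has $|\delta|\le C\sqrt h\,(1+y)$ and
$$
\E_n\delta=\mu_Y(y)h,\quad \E_n\delta^2=\sigma^2yh+O\big(h^2(1+y)^2\big),\quad \E_n\delta^3=O\big(h^2(1+y)^3\big).
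$$
Moreover, $\E(1+|\hat Z_n|)^k\le C_k$ for all $k\in\N$ and $n\le N$.
\end{lemma}

\begin{proof}
Take $h\le1$ so small that $\kappa h\le1$, $\kappa\theta h\le2\eta\sqrt{Y_0}$ and $\kappa h\sqrt{Y_0}\le\eta$. Write $\epsilon=h(1+y)$.

\smallskip\noindent\textbf{Step 1: the mean.} We check that $y^{n+1}_0\le m\le y^{n+1}_{n+1}$. Since $m=(1-\kappa h)y+\kappa\theta h$ is positive and nondecreasing in $y$, only the extreme nodes matter. At the top node, $y\ge Y_0$ and
$$
y^{n+1}_{n+1}\ge y+2\eta\sqrt{Y_0}\ge y+\kappa\theta h\ge m.
$$
At the bottom node, $y\le Y_0$. Either $y^{n+1}_0=0$, or $\sqrt y>\eta$ and
$$
y^{n+1}_0=(\sqrt y-\eta)^2\le y-\eta\sqrt y\le y-\kappa hy\le m.
$$
So both sets in \eqref{jumps} are nonempty, $y_d\le m\le y_u$, and $\E_n\delta=m-y=\mu_Y(y)h=O(\epsilon)$.

\smallskip\noindent\textbf{Step 2: the second and third moments.} We claim that $\delta_u=y_u-y$ and $\delta_d=y_d-y$ satisfy
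\begin{equation}\label{vieta}
\delta_u+\delta_d=O(\epsilon),\qquad \delta_u\delta_d=-\sigma^2yh+O(\epsilon^2).
\end{equation}
Suppose first that $2\eta\sqrt y\ge|m-y|+2\eta^2$. Then $\sqrt y\ge\eta$, and the nodes $y^{n+1}_{k+1}$ and $y^{n+1}_k$ are $y+\eta^2\pm2\eta\sqrt y$. They enclose $m$, so $\delta_u,\delta_d=\eta^2\pm2\eta\sqrt y$. This gives \eqref{vieta}, because $4\eta^2y=\sigma^2yh$.

Otherwise $\eta\sqrt y=O(\epsilon)$, and then $\eta\sqrt m\le\eta\sqrt y+\eta\sqrt{\kappa\theta h}=O(\epsilon)$. If $k_u=k+1$, then $\sqrt{y_u}$ is within $\eta$ of $\sqrt y$. If $k_u>k+1$, then $m$ lies between $y_u$ and the node below it, so $\sqrt{y_u}$ is within $2\eta$ of $\sqrt m$. Squaring gives $\delta_u=O(\epsilon)$ in either case, and symmetrically $\delta_d=O(\epsilon)$. Since $\sigma^2yh=4\eta^2y=O(\epsilon^2)$, \eqref{vieta} holds again.

In both cases $|\delta|\le C\sqrt h\,(1+y)$. As $\delta\in\{\delta_u,\delta_d\}$, we have
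$$
\delta^2=(\delta_u+\delta_d)\,\delta-\delta_u\delta_d .
$$
Taking expectations gives $\E_n\delta^2=\sigma^2yh+O(\epsilon^2)$. Multiplying by $\delta$ first gives $\E_n\delta^3=O(\epsilon^2+\epsilon^3)$.

\smallskip\noindent\textbf{Step 3: the moments of $\hat Z$.} The increment $hy+\delta$ of $V_n=1+|\hat Z_n|$ is $O(\sqrt h\,V_n)$ and has conditional mean $O(hV_n)$. The binomial formula gives $\E_nV_{n+1}^k\le(1+Ch)V_n^k$, and we iterate.
\end{proof}

\begin{lemma}\label{lem-reg}
Let $[F]_a\le1$ and $t\le T$. Then $P_tF$ is a pointwise limit of smooth functions $G_\varepsilon$ with $[G_\varepsilon]_a\le C$, where $C$ does not depend on $F$, $t$ or $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\tilde Z^v=(\tilde I,\tilde Y)$ solve the equation in \eqref{cir} with $\theta=0$, started at $v\in[0,1]^2$ and independent of $Z^z=(I,Y)$. The sum $Y+\tilde Y$ has drift $\mu_Y(Y+\tilde Y)$ and quadratic variation $\sigma^2\int(Y+\tilde Y)\,dt$. By uniqueness in law,
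\begin{equation}\label{add}
Z^z_t+\tilde Z^v_t\ \text{ has the law of }\ Z^{z+v}_t .
\end{equation}
By It\^o's formula, the moments $M_k(t)=\E\tilde Y_t^k$ satisfy $M_k'=-k\kappa M_k+\binom k2\sigma^2M_{k-1}$ and $M_k(0)\le|v|$ for $k\ge1$. By induction $M_k\le C_k|v|$ on $[0,T]$, and Jensen's inequality gives the same bound for $\E\tilde I_t^k$. Hence
\begin{equation}\label{small}
\E\big[|\tilde Z^v_t|\,(1+|\tilde Z^v_t|)^a\big]\le C|v| .
\end{equation}

Write $\Delta_vG=G(\cdot+v)-G$. Let $0\le k\le4$ and $v_1,\dots,v_k\in[0,1]^2$. Take $\xi_1,\dots,\xi_k$ independent of each other and of $Z^z_t$, with $\xi_j$ distributed as $\tilde Z^{v_j}_t$. Applying \eqref{add} repeatedly to each of the $2^k$ terms of the iterated difference, we get
$$
\Delta_{v_1}\cdots\Delta_{v_k}P_tF(z)=\E\big[(\Delta_{\xi_1}\cdots\Delta_{\xi_k}F)(Z^z_t)\big].
$$
For $\zeta\in\R_+^2$,
\begin{align*}
|\Delta_{\xi_1}\cdots\Delta_{\xi_k}F(\zeta)|
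&=\Big|\int_{[0,1]^k}(\xi_1\cdot\nabla)\cdots(\xi_k\cdot\nabla)F\Big(\zeta+\sum_js_j\xi_j\Big)ds\Big|\\
&\le(1+|\zeta|)^a\prod_j|\xi_j|(1+|\xi_j|)^a .
\end{align*}
Independence and \eqref{small} now yield
\begin{equation}\label{diff}
|\Delta_{v_1}\cdots\Delta_{v_k}P_tF(z)|\le C(1+|z|)^a\,|v_1|\cdots|v_k| .
\end{equation}
In particular $P_tF$ is continuous. Let $\chi$ be a smooth probability density with compact support in $(0,1)^2$, and for $\varepsilon\le1$ set $G_\varepsilon(z)=\int P_tF(z+\varepsilon v)\chi(v)\,dv$. Then $G_\varepsilon$ is smooth, tends to $P_tF$ as $\varepsilon\to0$, and inherits \eqref{diff}. Letting the $v_j$ tend to $0$ along the coordinate axes gives $[G_\varepsilon]_a\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $[G]_a\le1$. Two applications of Dynkin's formula give
$$
P_hG(z)-G(z)-h\A G(z)=\int_0^h(h-s)P_s\A^2G(z)\,ds=O\big(h^2(1+|z|)^{a+2}\big).
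$$
On the tree, expand $G(\hat Z_{n+1})$ to third order around $z=\hat Z_n$, the increment being $(hy,\delta)$, and use Lemma \ref{lem-tree}. The monomials $hy$, $\delta$ and $\delta^2$ produce $h\A G(z)$, up to the error in $\E_n\delta^2$. The other monomials of degree two or three have conditional mean $O(h^2(1+y)^3)$. The remainder is $O(h^2(1+|z|)^{a+4})$. Thus
$$
\E_nG(\hat Z_{n+1})-G(z)-h\A G(z)=O\big(h^2(1+|z|)^{a+4}\big).
$$
Subtracting and using the moment bound of Lemma \ref{lem-tree}, we obtain
$$
\big|\E\big[G(\hat Z_{n+1})-P_hG(\hat Z_n)\big]\big|\le Ch^2 .
$$
By Lemma \ref{lem-reg} and dominated convergence, this holds for $G=P_{T-(n+1)h}F$ with the bound $Ch^2[F]_a$. The sum of these differences over $n=0,\dots,N-1$ telescopes to $\E F(\hat Z_N)-\E F(Z_T)$.
\end{proof}

\section{The hybrid scheme and its error along a fixed path}\label{sect-hybrid}
Let $Y$ be as in \eqref{cir}. In the Bates model with asset price $S$ and correlation $\rho$, the process $X=\log S-\frac\rho\sigma Y$ satisfies
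\begin{equation}\label{X}
dX_t=\mu_X(Y_t)\,dt+\sigma_X(Y_t)\,dB_t+dH_t,\qquad \mu_X(y)=\mathfrak a+\mathfrak by,\quad \sigma_X(y)=\bar\rho\sqrt y .
\end{equation}
Here $\bar\rho=\sqrt{1-\rho^2}$, $\mathfrak b=\rho\kappa/\sigma-1/2$, and $\mathfrak a$ is the interest rate minus the dividend rate minus $\rho\kappa\theta/\sigma$. The Brownian motion $B$, the compound Poisson process $H$ and $W$ are independent. The L\'evy measure of $H$ has a density $\nu$, and the Heston model is the case $\nu=0$. In this section we assume that
\begin{equation}\label{nu}
\nu\in W^{2,1}(\R\setminus\{0\}),
\end{equation}
that is, $\nu,\nu',\nu''$ are integrable on each open half-line. We use the version of $\nu$ that is continuous away from $0$.

\subsection{The hybrid procedure}
With the volatility frozen at $y$, the generator of $X$ is $\L^{(y)}=D^{(y)}+J$, where
$$
D^{(y)}=\mu_X(y)\partial_x+\tfrac12\sigma_X^2(y)\partial_x^2,\qquad J\varphi(x)=\int\big(\varphi(x+s)-\varphi(x)\big)\nu(s)\,ds .
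$$
The integral is replaced by the trapezoidal rule,
$$
J_{\dx}\varphi(x)=\sum_{l\ne0}\big(\varphi(x+l\dx)-\varphi(x)\big)\nu(l\dx)\dx .
$$
The operator $D^{(y)}_{\dx}$ is obtained from $D^{(y)}$ by replacing $\partial_x^2\varphi(x)$ with $\big(\varphi(x+\dx)-2\varphi(x)+\varphi(x-\dx)\big)/\dx^2$ and $\partial_x\varphi(x)$ with
\begin{align*}
&\frac{\varphi(x+\dx)-\varphi(x-\dx)}{2\dx}&&\text{if }p=2\ \text{(centered scheme)},\\
&\frac{\varphi(x\pm\dx)-\varphi(x)}{\pm\dx},\ \text{with the sign of }\mu_X(y),&&\text{if }p=\infty\ \text{(upwind scheme)}.
\end{align*}
One implicit-explicit step is
$$
\Pi(y)=A(y)^{-1}(\Id+hJ_{\dx}),\qquad A(y)=\Id-hD^{(y)}_{\dx}.
$$
The operators $A(y)$ and $\Id+hJ_{\dx}$ are the matrices $A^h_{\dx}(y)$ and $B^h_{\dx}(y)$ of \cite{BCT}. For a payoff $f$, the hybrid scheme on $\X$ is
\begin{equation}\label{scheme}
u^h_N=f,\qquad u^h_n(\cdot,y)=\E\big[\Pi(y)\,u^h_{n+1}(\cdot,\hat Y_{n+1})\,\big|\,\hat Y_n=y\big].
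\end{equation}
We set $\Err=h+\dx^2$ if $p=2$, and $\Err=h+\dx$ if $p=\infty$.

\subsection{Stability, consistency and the pathwise error}

\begin{lemma}\label{lem-fd}
The following hold, with $C$ depending only on a bound for the norm of $\nu$ in $W^{2,1}(\R\setminus\{0\})$.
\begin{itemize}
\item[$(i)$] $|A(y)^{-1}|_p\le1$ and $|J_{\dx}|_p\le C$. Hence $|\Pi(y)|_p\le1+Ch$.
\item[$(ii)$] $\|(D^{(y)}_{\dx}-D^{(y)})\varphi\|+\|(J_{\dx}-J)\varphi\|\le C\big(1+|\mu_X(y)|+\sigma_X^2(y)\big)\,\Err\,\|\varphi\|_{(4)}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ In $l_2(\X)$ the centered first difference is skew-symmetric and the second difference is negative semidefinite. So the bounded operator $A(y)$ satisfies $\langle A(y)\varphi,\varphi\rangle\ge|\varphi|_2^2$, and it has an inverse of norm at most $1$. For the upwind scheme, $hD^{(y)}_{\dx}=c(M-\Id)$ with $c\ge0$ and $M$ a stochastic matrix. So $A(y)^{-1}=\sum_{k\ge0}c^k(1+c)^{-k-1}M^k$ has norm at most $1$ in $l_\infty(\X)$. Finally, comparing $\nu(l\dx)$ with the mean of $\nu$ over an adjacent cell gives $\sum_{l\ne0}\nu(l\dx)\dx\le\int(\nu+|\nu'|)$, which bounds $J_{\dx}$.

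$(ii)$ The bound for $D^{(y)}_{\dx}$ is Taylor's formula with integral remainder, combined with \eqref{mink}. For $J_{\dx}$, recall that the error of the trapezoidal rule on a cell $[s_0,s_1]$ is $\frac12\int_{s_0}^{s_1}(s-s_0)(s_1-s)g''(s)\,ds$. Apply this to $g(s)=(\varphi(x+s)-\varphi(x))\nu(s)$, which tends to $0$ at $s=0$, and sum over the cells. We get
\begin{multline*}
(J_{\dx}-J)\varphi(x)=\int w(s)\Big[\varphi''(x+s)\nu(s)+2\varphi'(x+s)\nu'(s)\\
+\big(\varphi(x+s)-\varphi(x)\big)\nu''(s)\Big]ds
\end{multline*}
with $0\le w\le\dx^2/8$, and \eqref{mink} concludes the proof.
\end{proof}

The exact counterpart of a product of operators $\Pi(y)$ is
$$
S_{t,i}\varphi(x)=\E\,\varphi(x+\mathfrak at+\mathfrak bi+\bar\rho B_i+H_t),\qquad t,i\ge0 .
$$
These operators commute with $\partial_x$, do not increase $\|\cdot\|$ by \eqref{mink}, and satisfy $S_{t,i}S_{t',i'}=S_{t+t',i+i'}$. Set $Q=\mathfrak b\,\partial_x+\frac12\bar\rho^2\partial_x^2$. For $\varphi$ with bounded continuous derivatives up to order two, It\^o's formula gives
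\begin{equation}\label{dS}
\partial_iS_{t,i}\varphi=S_{t,i}Q\varphi,\qquad \frac d{dt}S_{t,ty}\varphi=S_{t,ty}\L^{(y)}\varphi .
\end{equation}

\begin{proposition}\label{path}
Let $y_0,\dots,y_{N-1}\ge0$, $i=h\sum_ny_n$ and $\|\varphi\|_{(4)}<\infty$. Then
$$
|\Pi(y_0)\cdots\Pi(y_{N-1})\varphi-S_{T,i}\varphi|_p\le C\,\Err\,\|\varphi\|_{(4)}\;h\sum_{n=0}^{N-1}(1+y_n)^2 .
$$
\end{proposition}

\begin{proof}
Fix $y$, omit it from the operators, and put $\psi=S_{h,hy}\varphi$. Then
$$
A(\Pi\varphi-\psi)=(\varphi+h\L\varphi-\psi)+hD(\psi-\varphi)+h(J_{\dx}-J)\varphi+h(D_{\dx}-D)\psi .
$$
By \eqref{dS}, the first two terms equal
$$
-\int_0^h(h-t)S_{t,ty}\L^2\varphi\,dt\qquad\text{and}\qquad h\int_0^hS_{t,ty}D\L\varphi\,dt,
$$
so their norms are at most $Ch^2(1+y)^2\|\varphi\|_{(4)}$. Lemma \ref{lem-fd} bounds the last two terms and $A^{-1}$. Hence
$$
|\Pi(y)\varphi-S_{h,hy}\varphi|_p\le Ch\,\Err\,(1+y)^2\|\varphi\|_{(4)} .
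$$
With $\Pi_n=\Pi(y_n)$ and $S_n=S_{h,hy_n}$, the difference to be estimated is
$$
\sum_{n=0}^{N-1}\Pi_0\cdots\Pi_{n-1}\,(\Pi_n-S_n)\,S_{n+1}\cdots S_{N-1}\varphi .
$$
The factors on the left have product of norm at most $e^{CT}$, and those on the right do not increase $\|\cdot\|_{(4)}$.
\end{proof}

\section{The convergence rate in the Heston or Bates model}\label{sect-bates}
We can now prove \cite[Theorem 5.1]{BCT}. The parameters $\kappa,\theta,\sigma,Y_0>0$ are arbitrary.

\begin{theorem}\label{main}
Let $(X,Y)$ be given by \eqref{cir} and \eqref{X}, and let $u(0,x,Y_0)=\E f(X_T,Y_T)$ for the process $X$ started at $x$. Let $u^h$ be the scheme \eqref{scheme} on the tree of Section \ref{sect-tree}.
\begin{itemize}
\item[$(i)$] Suppose that $\nu'/\nu,\ \nu''/\nu\in L^2(\R,d\nu)$ and $\partial_x^{2j}f\in C^{2,6-j}_\pol(\R,\R_+)$ for $j=0,\dots,6$. Then there exist $\bar h,C>0$ such that, for $h<\bar h$ and $\dx<1$, the centered scheme satisfies
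$$
|u(0,\cdot,Y_0)-u^h_0(\cdot,Y_0)|_2\le CT(h+\dx^2).
$$
\item[$(ii)$] Suppose that $\nu'/\nu,\ \nu''/\nu\in L^1(\R,d\nu)$ and $\partial_x^{2j}f\in C^{\infty,4-j}_\pol(\R,\R_+)$ for $j=0,\dots,4$. Then there exist $\bar h,C>0$ such that, for $h<\bar h$ and $\dx<1$, the upwind scheme satisfies
$$
|u(0,\cdot,Y_0)-u^h_0(\cdot,Y_0)|_\infty\le CT(h+\dx).
$$
\end{itemize}
\end{theorem}

\begin{proof}
Since the L\'evy measure is finite, either hypothesis on $\nu$ implies \eqref{nu}. The hypotheses on $f$ give continuity of $\partial_x^m\partial_y^nf$ and a polynomial bound for its $L^p(\R,dx)$-norm whenever $m+2n\le12$ in case $(i)$, and whenever $m+2n\le8$ in case $(ii)$: take $j=\lfloor m/2\rfloor$. Using \eqref{sample} in case $(i)$, we find in both cases an $a\in\N$ such that
\begin{equation}\label{hyp}
\|\partial_x^m\partial_y^nf(\cdot,y)\|\le C(1+y)^a,\qquad m+2n\le8 .
\end{equation}

\smallskip\noindent\textbf{Step 1: conditioning on the volatility.} Put $\Phi(i,y)=S_{T,i}f(\cdot,y)$. Given $Y$, the integral $\int_0^T\sqrt{Y_t}\,dB_t$ is centered Gaussian with variance $I_T$ and is independent of $H$. Hence
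$$
u(0,\cdot,Y_0)=\E\,\Phi(Z_T).
$$
On the other hand, iterating \eqref{scheme} gives
$$
u^h_0(\cdot,Y_0)=\E\big[\Pi(\hat Y_0)\cdots\Pi(\hat Y_{N-1})f(\cdot,\hat Y_N)\big].
$$
We compare both with $\E\,\Phi(\hat Z_N)$.

\smallskip\noindent\textbf{Step 2: the finite-difference error.} Apply Proposition \ref{path} to each path of the tree, with $\varphi=f(\cdot,\hat Y_N)$. By \eqref{hyp} and the moment bound of Lemma \ref{lem-tree},
$$
|u^h_0(\cdot,Y_0)-\E\,\Phi(\hat Z_N)|_p\le C\,\Err\,h\sum_{n=0}^{N-1}\E\big[(1+\hat Y_n)^2(1+\hat Y_N)^a\big]\le CT\Err .
$$

\smallskip\noindent\textbf{Step 3: the tree error.} The derivatives in \eqref{hyp} are continuous, and they are bounded in $x$ locally uniformly in $y$. So we may differentiate under the expectation that defines $S_{T,i}$, and \eqref{dS} gives, for $j+n\le4$,
$$
\partial_i^j\partial_y^n\Phi(i,y)=S_{T,i}\,Q^j\partial_y^nf(\cdot,y).
$$
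This is continuous in $(i,y)$ at each point $x$. Since $Q$ has order two, \eqref{hyp} bounds its norm by $C(1+y)^a$. Let $\ell$ be a finitely supported function on $\X$ of norm at most $1$ in the exponent conjugate to $p$. Then
$$
F(z)=\sum_{x\in\X}\ell(x)\,\Phi(z)(x)\,\dx
$$
satisfies $[F]_a\le C$, uniformly in $\ell$ and $\dx$. Applying Theorem \ref{weak} and taking the supremum over $\ell$, we get
$$
|\E\,\Phi(\hat Z_N)-\E\,\Phi(Z_T)|_p\le CTh .
$$
Together with Step 2, this proves both statements.
\end{proof}

\begin{remark}
The proof uses only \eqref{nu} and \eqref{hyp}, with the derivatives in \eqref{hyp} continuous. In particular, the moments of $\nu$ required in \cite{BCT} are not needed, and we have left them out of the statement. In case $(i)$, the derivatives of $f$ with $m+2n\le9$ suffice. The density $\nu$ may also jump at the origin, as in Kou's model \cite{kou}.
\end{remark}

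\subsection{General coefficients}\label{sect-general}
Theorems 4.6 and 4.8 of \cite{BCT} treat general coefficients under the hypothesis that the price function is smooth. They also follow quickly from Lemma \ref{lem-fd}. Here the argument is that of \cite{BCT}, written with operators.

Let $Y$ be a diffusion on an interval $\mathcal D$ with coefficients $\mu_Y,\sigma_Y$, and let
$$
dX_t=\mu_X(Y_t)\,dt+\sigma_X(Y_t)\,dB_t+\gamma_X(Y_t)\,dH_t .
$$
Assume that $\mu_X,\mu_Y,\sigma_X$ have polynomial growth, that \eqref{nu} holds, and that either $\gamma_X\equiv0$ or $\inf|\gamma_X|>0$. The operators $J$ and $J_{\dx}$ are now built on the density $|\gamma_X(y)|^{-1}\nu(\cdot/\gamma_X(y))$, and they vanish if $\gamma_X\equiv0$. These densities are bounded in $W^{2,1}(\R\setminus\{0\})$, so Lemma \ref{lem-fd} holds uniformly in $y$.

\begin{proposition}
Let $u$ be continuous on $[0,T]\times\R\times\mathcal D$, with $u(T)=f$ and
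$$
\partial_tu+\mu_Y\partial_yu+\tfrac12\sigma_Y^2\partial_y^2u+\L^{(y)}u=0\qquad\text{for }t<T.
$$
Let $(\hat Y_n)$ be a Markov chain in $\mathcal D$ started at $Y_0$, with increments $\delta_n=\hat Y_{n+1}-\hat Y_n$. Assume that, uniformly in $t<T$, in $n$ and in small $h$:
\begin{itemize}
\item the derivatives $\partial_t^k\partial_x^m\partial_y^ju$ with $2k+m+j\le4$ are continuous, and their norms $\|\cdot\|$ are at most $C(1+|y|)^a$;
\item $\hat Y_n$ and $\delta_n/\sqrt h$ are bounded in $L^q(\Omega)$ for every $q<\infty$;
\item $\E_n\delta_n-\mu_Y(\hat Y_n)h$, $\ \E_n\delta_n^2-\sigma_Y^2(\hat Y_n)h$ and $\E_n\delta_n^3$ are $O(h^2)$ in $L^q(\Omega)$ for some $q>1$.
\end{itemize}
Then the scheme \eqref{scheme} satisfies $|u(0,\cdot,Y_0)-u^h_0(\cdot,Y_0)|_p\le CT\Err$ for small $h$.
\end{proposition}

The last two conditions are Assumptions $\mathcal H_2$ and $\mathcal H_1$ of \cite{BCT}. The first follows from the smoothness assumed there, by \eqref{sample} when $p=2$.

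\begin{proof}
Set $U_n=u(nh,\cdot,\hat Y_n)$ and $\Pi_n=\Pi(\hat Y_n)$. Taylor's formula around $(nh,\hat Y_n)$ gives
$$
U_{n+1}=U_n+h\,\partial_tu+h\delta_n\,\partial_t\partial_yu+\sum_{j=1}^3\frac{\delta_n^j}{j!}\,\partial_y^ju+R_n,
$$
with $\|R_n\|\le C(h^2+\delta_n^4)(1+|\hat Y_n|+|\hat Y_{n+1}|)^a$. We evaluate all operators at $y=\hat Y_n$. The equation for $u$, the assumptions on the chain and H\"older's inequality give
$$
\E_nU_{n+1}=U_n-h\L U_n+r_n,\qquad \E\|r_n\|\le Ch^2 .
$$
Therefore
$$
A\big(\Pi_n\E_nU_{n+1}-U_n\big)=h(D_{\dx}+J_{\dx}-\L)U_n-h^2J_{\dx}\L U_n+(\Id+hJ_{\dx})r_n,
$$
and Lemma \ref{lem-fd} yields $\E|\Pi_n\E_nU_{n+1}-U_n|_p\le Ch\Err$. The result follows from
$$
u^h_0(\cdot,Y_0)-U_0=\sum_{n=0}^{N-1}\E\big[\Pi_0\cdots\Pi_{n-1}\big(\Pi_n\E_nU_{n+1}-U_n\big)\big]
$$
and the bound $|\Pi_0\cdots\Pi_{n-1}|_p\le e^{CT}$.
\end{proof}

\addcontentsline{toc}{section}{References}
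\small
\begin{thebibliography}{99}

\bibitem{alfonsi}
\textsc{A. Alfonsi}, On the discretization schemes for the CIR (and Bessel squared) processes, \textit{Monte Carlo Methods Appl.}, \textbf{11} (2005).

\bibitem{AL}
\textsc{A. Alfonsi, E. Lombardo}, High order approximations and simulation schemes for the log-Heston process, \texttt{arXiv:2407.17151}.

\bibitem{acz}
\textsc{E. Appolloni, L. Caramellino, A. Zanette}, A robust tree method for pricing American options with CIR stochastic interest rate, \textit{IMA J. Manag. Math.}, \textbf{26} (2015).

\bibitem{bates}
\textsc{D.S. Bates}, Jumps and stochastic volatility: exchange rate processes implicit in Deutsche mark options, \textit{Rev. Financ. Stud.}, \textbf{9} (1996), pp. 69--107.

\bibitem{BCT}
\textsc{M. Briani, L. Caramellino, G. Terenzi}, Convergence rate of Markov chains and hybrid numerical schemes to jump-diffusions with application to the Bates model, \textit{SIAM J. Numer. Anal.}, \textbf{59} (2021). Statement numbers refer to the preprint \texttt{arXiv:1809.10545}.

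\bibitem{bctz}
\textsc{M. Briani, L. Caramellino, G. Terenzi, A. Zanette}, Numerical stability of a hybrid method for pricing options, \textit{Int. J. Theor. Appl. Finance}, \textbf{22} (2019).

\bibitem{bcz}
\textsc{M. Briani, L. Caramellino, A. Zanette}, A hybrid approach for the implementation of the Heston model, \textit{IMA J. Manag. Math.}, \textbf{28} (2017), pp. 467--500.

\bibitem{gab}
\textsc{N. Gabrielli}, Regularity results for degenerate Kolmogorov equations of affine type, \texttt{arXiv:1406.3208}.

\bibitem{heston}
\textsc{S.L. Heston}, A closed-form solution for options with stochastic volatility with applications to bond and currency options, \textit{Rev. Financ. Stud.}, \textbf{6} (1993), pp. 327--343.

\bibitem{HW}
\textsc{J. Hull, A. White}, The pricing of options on assets with stochastic volatilities, \textit{J. Finance}, \textbf{42} (1987), pp. 281--300.

\bibitem{kou}
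\textsc{S.G. Kou}, A jump-diffusion model for option pricing, \textit{Management Science}, \textbf{48} (2002), pp. 1086--1101.

\bibitem{Lax}
\textsc{P.D. Lax, R.D. Richtmyer}, Survey of the stability of linear finite difference equations, \textit{Commun. Pure Appl. Math.}, \textbf{9} (1956), pp. 267--293.

\bibitem{lombardo}
\textsc{E. Lombardo}, Some PDE results in Heston model with applications, \texttt{arXiv:2504.19859}.

\bibitem{MM}
\textsc{V. Mackevi\v{c}ius, G. Mongirdait\.e}, On backward Kolmogorov equation related to CIR process, \textit{Mod. Stoch. Theory Appl.}, \textbf{5} (2018), pp. 113--127.

\bibitem{MN}
\textsc{A. Mickel, A. Neuenkirch}, The weak convergence order of two Euler-type discretization schemes for the log-Heston model, \texttt{arXiv:2106.10926}.

\bibitem{nr}
\textsc{D.B. Nelson, K. Ramaswamy}, Simple binomial processes as diffusion approximations in financial models, \textit{Rev. Financ. Stud.}, \textbf{3} (1990), pp. 393--430.

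\bibitem{RY}
\textsc{D. Revuz, M. Yor}, \textit{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin 1999.

\bibitem{RT}
\textsc{M. Romano, N. Touzi}, Contingent claims and market completeness in a stochastic volatility model, \textit{Math. Finance}, \textbf{7} (1997), pp. 399--412.

\bibitem{SW}
\textsc{T. Shiga, S. Watanabe}, Bessel diffusions as a one-parameter family of diffusion processes, \textit{Z. Wahrsch. Verw. Gebiete}, \textbf{27} (1973), pp. 37--46.

\bibitem{TT}
\textsc{D. Talay, L. Tubaro}, Expansion of the global error for numerical schemes solving stochastic differential equations, \textit{Stochastic Anal. Appl.}, \textbf{8} (1990), pp. 483--509.

\bibitem{terenzi}
\textsc{G. Terenzi}, \textit{Option prices in stochastic volatility models}, PhD thesis, \texttt{arXiv:1911.04569}.

\end{thebibliography}
\end{document}
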